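# Negative-weight percolation on random regular graphs: exact threshold and a transition of infinite order

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the negative-weight percolation problem of Melchert and Hartmann near its transition on random regular graphs, for every degree $r\ge3$ and for both of their disorder distributions. We determine the critical point $\rho_c$ exactly. At distance $\Delta$ above it, we prove that the loop density in the ground state equals $\Delta^{-3/2}e^{-A/\sqrt\Delta}$ up to constant factors, with an explicit $A$. The longest negative-weight loop obeys the same law, and the energy per site is of order $e^{-A/\sqrt\Delta}$.

Hence the transition is of infinite order. On these graphs, this proves that negative-weight percolation and conventional percolation belong to different universality classes. It also corrects the published mean-field values: for $r=3$ and bimodal disorder the threshold is $(2-\sqrt3)/4=0.06699\ldots$ rather than $0.075(2)$, and the exponent $\beta=2$ is replaced by an essential singularity.

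## 1. Introduction

In conventional percolation, the order parameter grows as a power of the distance from the threshold, with exponent $\beta=1$ in mean-field theory [1]. Negative-weight percolation (NWP) was introduced by Melchert and Hartmann [2]. Its edges carry weights of both signs, and one seeks disjoint loops of least total weight. Their simulations on square, hexagonal and cubic lattices indicated a transition with new critical exponents. Later simulations suggested an upper critical dimension of six [3]. To test this, Melchert, Hartmann and Mézard [4] studied the mean-field setting of random 3-regular graphs. From simulations of paths and a cavity computation of the loop density, they reported $\rho_c=0.075(2)$ and $\beta=2$. None of these results is rigorous.

Related problems have been studied in other fields. The number $\rho_c$ that we obtain for bimodal disorder is known from the decoding threshold of cycle codes [5], which concerns the existence of one cycle of non-positive weight. The closest rigorous work treats Aldous's problem [6] of the longest path with small average weight in the complete graph. Ding and Goswami [7] proved that its relative length is $e^{-\Theta(1/\sqrt\Delta)}$. Aïdékon and Hu [8] found the constant in the exponent, leaving a factor $e^{o(1/\sqrt\Delta)}$ undetermined. For planted matchings with exponential weights, asymptotics of the type found below were derived non-rigorously in [9], and the order of the exponent was proved in [10].

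Here, we determine the critical behaviour of NWP on random regular graphs up to constant factors, which fixes the power-law prefactor as well as the exponential. The results hold for the collective optimum of all loops and for the longest single negative loop. We first state the model and the theorem. We then solve a version in which paths may end at a price, and finally close the paths into loops.

## 2. Model and results

Let $G=(V,E)$ be a uniformly random $r$-regular graph on $N$ sites, with $r\ge3$ fixed and $k=r-1$. The edge weights $\omega_e$ are independent. With probability $1-\rho$ a weight equals $1$. Otherwise it equals $-1$ (bimodal disorder, $\pm$J) or is standard Gaussian (Gaussian-like disorder, Gl).

A *ground state* is a set of vertex-disjoint loops of minimal total weight $\mathcal E\le0$. We write $\ell$ for its number of edges, and ties may be broken arbitrarily. Let $\Lambda$ be the length of the longest negative-weight loop in $G$, or $0$ if there is none.

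Averages are denoted by $\langle\cdot\rangle$, and "whp" means with probability tending to one as $N\to\infty$. Positive constants $c,C$ depend only on $r$ and the type of disorder, and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

Put
$$\varphi(z)=\langle e^{-z\omega}\rangle=(1-\rho)e^{-z}+\rho\chi(z),$$
where $\chi(z)=e^z$ for $\pm$J and $\chi(z)=e^{z^2/2}$ for Gl. The quantity $\inf_{z\ge0}\varphi(z)$ rises continuously from $0$ to $1$ with $\rho$, strictly as long as it is below $1$. Define $\rho_c$ by
$$k\min_{z\ge0}\varphi(z)=1 .$$
At $\rho=\rho_c$, let $s>0$ be the minimizer and set
$$\sigma^2=k\varphi''(s),\qquad a=k\,[\chi(s)-e^{-s}],\qquad A=\frac{\pi s\sigma}{\sqrt{2a}}. \tag{1}$$

**Theorem.** *Let $\Delta=\rho-\rho_c$.*

*(a) If $\Delta\le0$, then $\langle\ell\rangle$ and $\langle\Lambda\rangle$ are $o(N)$. If $\Delta>0$, then $\liminf\langle\ell\rangle/N>0$.*

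*(b) There is $\Delta_0>0$ such that, for each $\Delta\in(0,\Delta_0)$, $\mathcal E/N$ converges in probability to a constant $-g$ with*
$$g\asymp e^{-A/\sqrt\Delta}. \tag{2}$$
*Moreover, whp and for every ground state,*
$$\frac{\ell}{N}\asymp\frac{\Lambda}{N}\asymp\Delta^{-3/2}e^{-A/\sqrt\Delta}. \tag{3}$$

*(c) In the same range, whp every ground state can be turned into a single negative-weight loop by changing $o(N)$ edges.*

An exact expression for $g$ is given in (17). For $\pm$J disorder, the constants are
$$\rho_c=\frac12\Big(1-\sqrt{1-k^{-2}}\Big),\qquad A=\frac{\pi\,\operatorname{arcosh}k}{2k^{1/2}(k^2-1)^{1/4}} .$$

**Table 1.** Critical points and constants for $\pm$J disorder, at the coordination numbers of the hexagonal, square and cubic lattices.

| $r$ | $\rho_c$ | $s$ | $A$ |
|---|---|---|---|
| 3 | 0.06699 | 1.317 | 1.111 |
| 4 | 0.02860 | 1.763 | 0.951 |
| 6 | 0.01010 | 2.292 | 0.728 |

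We use three standard facts about $G$. There are $h,\alpha>0$, depending only on $r$, such that whp:

- **(G1)** The number of cycles of any fixed length is $o(N)$ [11].
- **(G2)** Every set $S$ of at most $2N/3$ sites has $|\partial S|\ge h|S|$, where $\partial S$ is the set of its outside neighbours [12].
- **(G3)** Every non-empty set $Z$ of at most $\alpha N$ sites spans fewer than $\big(1+\frac1{4r+8}\big)|Z|$ edges [13, section 4.6].

By (G1), loops of bounded length cover $o(N)$ sites. Thus $\ell/N$ is the fraction of sites on loops of diverging length, and it serves as the order parameter.

The proof has three steps:

1. We allow open paths, at a price $M$ per end, and show that the cavity method gives the exact energy (Proposition 1).
2. We estimate this energy near $\rho_c$, uniformly in large $M$ (Proposition 2).
3. We join the paths into one loop, at a cost per site that vanishes as $M\to\infty$ (Lemma 3).

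## 3. Minimal-weighted configurations with open paths

We work with the perturbed weights
$$\omega=\omega_0-\lambda+\zeta\xi, \tag{4}$$
where $\omega_0$ has the law above and $\xi$ is independent and uniform on $[-1,1]$. The shift $\lambda$ is conjugate to the length, and the noise removes ties. Throughout this section $\zeta>0$, unless stated otherwise.

A *relaxed configuration* is an edge set $F$ with all degrees at most two. Its energy is its total weight plus $M>0$ times the number of its *ends*, i.e. sites of degree one. Let $\mathcal E_M$ be the minimal energy.

### 3.1. Exact energy

Let $Y_1\ge Y_2\ge\dots$ be the ordered entries of the list
$$X_1-\omega_1,\ \dots,\ X_n-\omega_n,\ -M,\ -M,\ -M, \tag{5}$$
where all variables are independent and the $X_i$ are copies of a variable $X$. The cavity equation is
$$X\overset{d}{=}\min(Y_1,-Y_2)\qquad(n=k). \tag{6}$$

If all $X_i\le M$, the right side lies between $-M-\max_i|\omega_i|$ and $M$. The laws that lie stochastically between these two bounds form a convex, weakly compact set, which (6) maps continuously into itself. By the Schauder–Tychonoff theorem there is a solution. Fix one, and put
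$$g_M=\tfrac12\big\langle(Y_1+Y_3)_++(Y_2+Y_3)_+\big\rangle\qquad(n=r). \tag{7}$$

**Proposition 1.** *For all $\rho$ and $\lambda$, $\mathcal E_M/N\to-g_M$ in probability.*

Building an optimal invariant configuration from a solution of the cavity equation is Aldous's method for the assignment problem [14]; see [15] for matchings on sparse graphs. Relaxation by a penalty was used by Wästlund [16].

*Proof. The optimum on the tree.* By Kolmogorov extension, the weighted $r$-regular tree carries an automorphism-invariant family of fields $X_{w\to v}$ obeying the recursion (6). The $r$ numbers $X_{w\to v}-\omega_{vw}$ arriving at a site $v$ are independent copies of $X-\omega$. With three dummy entries $-M$ they form a list (5).

Let $x_j$ be the result of applying the rule (6) to this list with $Y_j$ removed. If $Y_j$ belongs to the edge $vw$, then $x_j=X_{v\to w}$. Give entry $j$ the *share* $d_j=(Y_j-x_j)/2$. Explicitly,
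$$\begin{aligned}
2d_1&=Y_1-Y_2+(Y_2+Y_3)_+,\\
2d_2&=Y_2-Y_1+(Y_1+Y_3)_+,\\
2d_j&=Y_j-Y_1+(Y_1+Y_2)_+\qquad(j\ge3).
\end{aligned}$$
Thus $d_1\ge d_2\ge d_j$ for $j\ge 3$, while $d_1+d_2\ge0$ and $\langle d_1+d_2\rangle=g_M$. The shares of an edge $e$ at its two sites add up to $-\omega_e$. A dummy has $x_j\le M$, so its share is at least $-M$.

Consider any relaxed configuration that is jointly invariant with the weights. Couple it to the fields, independently given the weights. By invariance, minus its energy per site is the mean of the following quantity: the sum of the shares at $v$ of its edges, less $M$ if $v$ is an end. This quantity is at most $d_1+d_2$. Hence the energy per site is at least $-g_M$.

Equality holds for
$$F^*=\{vw:\ X_{v\to w}+X_{w\to v}>\omega_{vw}\}.$$
Indeed, there are almost surely no ties except among dummies. So $F^*$ uses the edges among the first two entries at $v$ if $Y_1+Y_2>0$, and no edge otherwise. In the latter case $d_1+d_2=0$. In the former case, if the second entry is a dummy, then $Y_1>M$, $Y_3=-M$ and $d_2=-M$.

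*Finite graphs.* By (G1) and the law of large numbers, the empirical distribution of weighted neighbourhoods converges in probability to that of the tree. Also $N^{-1}\sum_e\omega_e^2$ converges in probability. Passing to subsequences, it suffices to treat a deterministic sequence of weighted graphs with these two properties.

Any subsequential local limit of minimizers is an invariant relaxed configuration $F$ on the tree [17]. Its energy per site is the corresponding limit of $\mathcal E_M/N$, and no finite change lowers its energy. It remains to show that its energy per site is at most that of $F^*$.

At each site, pair the edges of $F\triangle F^*$ as follows, choosing uniformly when there is a choice. First pair as many edges of $F$ with edges of $F^*$ as possible. If two edges remain, pair them with each other. An edge stays unpaired exactly at those sites that are an end of one configuration but not of the other. Now break each pair independently with probability $\tau>0$. This splits $F\triangle F^*$ into finite paths.

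Switch $F$ along one such path $\Pi$.

- At interior sites the degree stays at most two and keeps its parity.
- At an unpaired endpoint the degree moves one step towards its value in $F^*$.
- At a broken endpoint the degree may become three. In that case delete one further edge there.

Since the energy cannot decrease,
$$0\le\sum_{e\in\Pi}\omega_e\big(1_{e\in F^*}-1_{e\in F}\big)+M\!\!\sum_{v\text{ unpaired}}\!\!\big(1_{v\text{ end of }F^*}-1_{v\text{ end of }F}\big)+\!\!\sum_{v\text{ broken}}\!\!\big(M+\max_{e\ni v}|\omega_e|\big).$$
We average over the finite paths by the mass-transport principle, which says that under an invariant rule a site sends and receives the same mean mass [17]. The first two sums give the energy per site of $F^*$ minus that of $F$. The last sum gives $O(\tau)$. Letting $\tau\to0$ completes the proof. ∎

### 3.2. Critical behaviour

From now on, $\varphi(z)=\langle e^{-z\omega}\rangle$ refers to the law (4). We call this law *near-critical* if $|\Delta|+|\lambda|+\zeta$ is below a small constant, which will be decreased finitely many times.

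At $\Delta=\lambda=\zeta=0$, the function $k\varphi-1$ has a double zero at $s$. By Rouché's theorem it has two zeros close to $s$ for a near-critical law. If
$$\varepsilon:=\min_{z>0}\ln k\varphi(z)>0,$$
these zeros are not real. We denote them by $u\pm i\kappa$, with $\kappa>0$.

**Proposition 2.** *For near-critical laws with $\varepsilon>0$, we have $g_M\asymp e^{-\pi u/\kappa}$ for all $M$ above a bound that depends on the law.*

Complex roots of this kind govern the Brunet–Derrida theory of fronts with a cutoff [18], and were used rigorously for killed branching random walks in [19]. Here no cutoff is imposed. Instead, the nonlinear part of (6) concentrates near two points $\pm m$, and a single Fourier identity fixes both $m$ and the energy.

*Proof.* Let
$$p(t)=\Pr(X>t),\qquad q(t)=\Pr(X-\omega>t)=\langle p(t+\omega)\rangle .$$
Both functions are non-increasing, and $q$ is continuous. Equation (6) gives $p(t)=0$ for $t\ge M$, and
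$$p(t)=\begin{cases}kq(t)\,[1-q(-t)]^{k-1},&0\le t<M,\\[2pt] \Pr[\mathrm{Bin}(k,q(t))\ge1]-\Pr[\mathrm{Bin}(k,q(-t))\ge2],&-M<t<0.\end{cases} \tag{8}$$
Hence the nonlinear part $D=kq-p$ satisfies $|D|\le k$ everywhere, and
$$q(t)\,q(-|t|)\le D(t)\le k^2q(t)\,q(-|t|)\qquad(|t|<M). \tag{9}$$
For any test function with $|H(t)|\le e^{ut}$, Fubini's theorem gives
$$\int D(t)H(t)\,dt=\int p(t)\,\big[k\langle H(t-\omega)\rangle-H(t)\big]\,dt. \tag{10}$$

For a constant $0<\eta\le1/(2k^2)$, fixed in step (i), define
$$m=\min\big(M,\ \inf\{t\ge0:q(-t)\ge\eta\}\big),\qquad f(t)=e^{ut}q(t),\qquad\delta=s/10 .$$
By (9), $p\ge(1-k^2\eta)kq$ on $(-m,m)$.

*(i) The function $f$ varies slowly.* We claim that
$$f(t')\le Ce^{\delta|t-t'|}f(t)\qquad(t,t'\in[-m,m]). \tag{11}$$
We may assume $m>0$. For $|t|<m$ we have $q(t+\frac12)\ge\Pr(\omega\le-\frac12)\,p(t)$. By continuity,
$$q(t+\tfrac12)\ge c\,q(t)\qquad(|t|\le m). \tag{12}$$
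Together with monotonicity, this proves (11) at bounded distances.

For larger distances, consider first the critical law. Tilting it by $ke^{-s\omega}$ gives a probability law $\widetilde{\Pr}$ with mean $0$ and variance $\sigma^2$. Let $S_j$ be a sum of $j$ independent weights. For an integer $B$, $j=B^2$ and $b=\pm B$,
$$k^j\Pr(S_j<b)\ge e^{sb-\delta B/4}\;\widetilde{\Pr}(b-B/40<S_j<b).$$
By the central limit theorem, the last probability has a positive limit as $B\to\infty$. So we can fix $B$, and then $B'\ge B$, such that for both signs
$$k^j\Pr\Big(S_j<b,\ \max_{i\le j}|S_i|<B'\Big)>e^{sb-\delta B/2}.$$
The event is open, so the inequality persists for near-critical laws. If $\eta$ is small and $u$ is close to $s$, its left side multiplied by $(1-k^2\eta)^j$ still exceeds $e^{ub-\delta B}$. This fixes $\eta$.

Now iterate $j$ times the inequality
$$q(t)\ge(1-k^2\eta)\,k\,\big\langle q(t+\omega);\ |t+\omega|<m\big\rangle .$$
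Since $q$ is non-increasing, we obtain $f(t)\ge e^{-\delta B}f(t\pm B)$ for $|t|\le m-B'$. Chaining these steps, and using the bounded-distance case near the endpoints, proves (11). In particular,
$$q(t)\le Ce^{-(u-\delta)(t+m)},\qquad q(t)\le Cq(m)e^{(u+\delta)(m-t)}\qquad(|t|\le m). \tag{13}$$

*(ii) We have $m<\pi/\kappa$.* Put $L=\pi/(2\kappa)$ and suppose that $m\ge2L$.

First note that $f>0$ on $[-m,m]$. By (11) it suffices to check that $q(-m)>0$, which is clear if $m<M$. If $m=M$, use that $Y_2\le M$, and hence $X\ge-M$, has positive probability, as does $\omega<0$.

Let $H(t)=e^{ut}\cos\kappa t$ on $[-L,L]$, and $H=0$ elsewhere. The untruncated function makes the square bracket in (10) vanish, and it is at most $H$ on $[-3L,3L]$. For $H$ itself, the bracket therefore satisfies three bounds:

- On $[-L,L]$ it is at least $-ke^{ut}\langle e^{-u\omega};|\omega|>2L\rangle\ge-Ce^{ut-sL}$.
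- Outside $[-L,L]$ it is non-negative.
- On $[L,L+\frac14]$ it is at least $c\kappa e^{ut}$, because $\Pr(\frac12\le\omega\le2)\ge c$.

By (11), the right side of (10) is thus at least $f(L)\,[c\kappa-CLe^{-(s-2\delta)L}]$. By (9), (11) and (13), the left side is at most $CLf(L)e^{-(u-3\delta)L}$. It follows that $\kappa\le CLe^{-sL/2}$, which is false for small $\kappa$.

From now on take $M>\pi/\kappa+1$. Then $m<M-1$ and $q(-m)\ge\eta$.

*(iii) The tail beyond $m$.* Fix $s'>s$ so close to $s$ that $k(1-\eta)\varphi(s')\le1-\eta/2$ for near-critical laws. We may assume $s'-u\ge c$. We claim that
$$I:=\int_m^\infty q(t)e^{s'(t-m)}dt\le Cq(m). \tag{14}$$
The integral is finite because $X\le M$. Substituting $q(t)=\langle p(t+\omega)\rangle$ gives
$$I\le\varphi(s')\int_m^\infty p(x)e^{s'(x-m)}dx+\int_0^\infty p(m-y)\,\langle e^{-s'\omega};\ \omega<-y\rangle\,dy .$$
By (8), $p\le k(1-\eta)q$ on $[m,\infty)$. So the first term is at most $(1-\eta/2)I$.

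In the second term, $p(m-y)\le Cq(m)e^{2sy}$. For $y\le2m$ this follows from $p\le kq$ and (13). For $y>2m$ it follows from $1\le q(-m)/\eta$ and (13). Every exponential moment of $\omega$ is bounded uniformly over near-critical laws, so the second term is at most $Cq(m)$. This proves (14).

*(iv) The Fourier identity.* The function $W(t)=D(t)e^{ut}$ is non-negative for $t>-M$. By (9), (11) and (13),
$$W(t)\le\begin{cases}ke^{ut},&t\le-m,\\ Ce^{-um}e^{-(u-2\delta)(t+m)},&-m<t<0,\\ Cf(m)e^{-(u-2\delta)(m-t)},&0\le t<m,\\ kq(t)e^{ut},&t\ge m.\end{cases}$$
Using (14) for the last range, we get
$$\int_{-M}^0(1+|t+m|)\,W\,dt\le Ce^{-um},\qquad\int_0^\infty(1+|t-m|)\,W\,dt\le Cf(m).$$

Let $\mu_-=\int_{-M}^0W\,dt$ and $\mu_+=\int_0^\infty W\,dt$. The lower bound in (9), used on $[-m-1,-m]$, shows that $\mu_-\asymp e^{-um}$. If $m>0$, the same bound on $[m,m+\frac12]$ together with (12) shows that $\mu_+\asymp f(m)$.

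Now take $H(t)=e^{(u+i\kappa)t}$ in (10). The square bracket vanishes, so
$$\int W(t)e^{i\kappa t}dt=0 .$$
For large $M$, the range $t\le-M$ contributes at most $Ce^{-uM}\le\kappa e^{-um}$ in absolute value. In the remaining range, replace $e^{i\kappa t}$ by $e^{-i\kappa m}$ for $t<0$ and by $e^{i\kappa m}$ for $t>0$. This yields
$$\big|\mu_-e^{-i\kappa m}+\mu_+e^{i\kappa m}\big|\le C\kappa\,[e^{-um}+f(m)].$$
For $m=0$ this would give $c\le C\kappa$, which is false. So $m>0$, and the right side is at most $C\kappa(\mu_-+\mu_+)$. Consequently
$$\mu_+/\mu_-=1+O(\kappa),\qquad|1+e^{2i\kappa m}|=O(\kappa).$$
By (ii), $0<2\kappa m<2\pi$, and therefore $m=\pi/(2\kappa)+O(1)$. Since $f(m)\asymp\mu_+\asymp\mu_-\asymp e^{-um}$, we conclude that
$$q(m)\asymp e^{-2um}\asymp e^{-\pi u/\kappa}. \tag{15}$$

*(v) The energy.* By (7),
$$g_M\asymp\langle(Y_1+Y_3)_+\rangle=\int\Pr(Y_1>t,\ Y_3>-t)\,dt .$$
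Negative $t$ contribute no more than positive $t$, because $Y_1\ge Y_3$. For $0\le t<M$ the integrand is $\asymp q(t)q(-t)^2$, and for all $t\ge0$ it is at most $rq(t)$.

By (12), the interval $[m,m+\frac12]$ contributes at least $cq(m)$. By (14), the range $t\ge m$ contributes at most $Cq(m)$. On $[0,m]$, (13) bounds the integrand by $Cq(m)e^{-(u-3\delta)(m-t)}$. Hence $g_M\asymp q(m)$, and (15) completes the proof. ∎

It remains to evaluate $\pi u/\kappa$ at $\zeta=0$. Write $\psi=\ln k\varphi$, and let $s_*$ be its minimizer. By smoothness, $s_*-s$ and $\psi''(s_*)-\sigma^2$ are $O(|\Delta|+|\lambda|)$, and
$$\varepsilon=a\Delta+s\lambda+O(\Delta^2+\lambda^2).$$
Taylor expansion of $\psi$ at $s_*$ gives $u=s_*+O(\varepsilon)$ and $\kappa=\sqrt{2\varepsilon/\psi''(s_*)}+O(\varepsilon)$. Therefore
$$\frac{\pi u}{\kappa}=\frac{A}{\sqrt{\Delta+s\lambda/a}}+O(1), \tag{16}$$
provided that $\Delta+s\lambda/a$ is positive and comparable to $|\Delta|+|\lambda|$.

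## 4. Minimal-weighted loop configurations

### 4.1. Closing the paths

Loops may not intersect, so the ends cannot simply be connected by shortest paths. We first move them into an unoccupied expanding subgraph, using a variant of Pósa's rotations [20]. That subgraph is obtained by a standard pruning argument for expanders, cf. [21].

**Lemma 3.** *Assume (G2) and (G3). There are constants $\theta,C_0>0$ with the following property. Let $F$ be a union of $n\ge1$ disjoint paths with $|F|+C_0n\ln^2(2N/n)\le\theta N$. Then $F$ can be turned into a single loop, or into the empty set, by changing at most $C_0n\ln^2(2N/n)$ edges.*

*Proof.* We proceed in rounds. Suppose a round starts with $n$ paths and at most $\theta N$ edges. Let $U$ be the set of occupied sites, so that $|U|\le2\theta N$.

*(1) A free core.* Let $Q\subset V\setminus U$ be a largest set with $|Q|\le2N/3$ and $|\partial Q\setminus U|\le h|Q|/2$. By (G2), $|Q|\le2|U|/h$. Put $K=V\setminus(U\cup Q)$. For small $\theta$,
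$$|V\setminus K|\le N\min\{\alpha/(r+2),\,1/6\}.$$
Every $S\subset K$ with $|S|\le N/2$ satisfies $|\partial S\cap K|\ge h|S|/2$, since otherwise $Q\cup S$ would contradict the choice of $Q$. The set $K$ stays fixed during the round.

*(2) Moving the ends into $K$.* Let $v\notin K$ be an end and $y$ any neighbour of $v$. We define a move as follows.

- If $vy\in F$, delete it.
- If $y$ is unoccupied or is an end of another path, add $vy$.
- Otherwise add $vy$ and delete an edge $yx$ of $F$, chosen so that no loop is formed.

A move either removes two ends, or relocates the end $v$ and leaves all other ends in place. The new position is $y$ in the first two cases and $x$ in the third. Call a move *successful* if it removes two ends or relocates the end into $K$.

Suppose that $t\ge1$ ends lie outside $K$. Let $T_j\subset V\setminus K$ be the set of positions that one of them can reach by at most $j$ consecutive unsuccessful moves. Thus $|T_0|=t$.

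Assume that no sequence of at most $j+1$ moves succeeds. Then every neighbour $y$ of a site $v\in T_j$ either lies in $T_{j+1}$, or has two distinct neighbours $v,x\in T_{j+1}$. Hence $Z=T_{j+1}\cup\partial T_j$ spans at least $\frac32|T_j|+|Z\setminus T_{j+1}|$ edges. If $|T_{j+1}|\le\frac54|T_j|$, this number is at least $|Z|+|T_j|/4$, while $|Z|\le(r+2)|T_j|\le\alpha N$. This contradicts (G3).

So $T_j$ grows by a factor $5/4$ at each step, and some sequence of $O(\ln(2N/t))$ moves succeeds. We carry it out, which lowers $t$. After at most $2n$ successes and $O(n\ln(2N/n))$ edge changes, all remaining ends lie in $K$.

Let $n'$ be the current number of paths, and let $O_K$ be the set of occupied sites of $K$ that are not ends. Only a successful move can occupy a new site of $K$, and it occupies at most one. Therefore $|O_K|\le2(n-n')$. No edge inside $K$ has been used so far.

*(3) Joining ends within $K$.* Let $n\ge2$. Repeat the following as long as $n'>3n/4$ and $|O_K|\le hn/8$.

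Split the paths into two groups of nearly equal size. Each group has at least $n/2$ ends. In $K\setminus O_K$, the balls around these two sets of ends grow by a factor at least $1+h/4$ per step, until they contain more than $N/2$ sites. So a shortest connection between the two sets has length $O(\ln(2N/n))$, and its interior is unoccupied. Add this connection, which joins two different paths.

Throughout, $|O_K|\le C(n-n')\ln(2N/n)$. When the repetition stops, we therefore have $n-n'\ge cn/\ln(2N/n)$. The number of edge changes in the round is at most
$$Cn\ln(2N/n)\le C\sum_{n'<j\le n}\ln^2(2N/j).$$

If $n=1$ and the path survives step (2), then $O_K$ is empty. The same argument connects its two ends within $K$ and closes the loop.

Summing over all rounds gives at most $C_0n\ln^2(2N/n)$ changes, where $n$ is now the initial number of paths. In particular, every round does start with at most $\theta N$ edges. ∎

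### 4.2. Ground-state energy

Take $\zeta>0$, and let $F$ minimize the relaxed energy. We first check that $F$ is sparse. For $\lambda'>0$, using $F$ as a trial configuration gives
$$\lambda'|F|\le-\mathcal E_M(\lambda+\lambda').$$
At the parameters $(\Delta,\lambda,\zeta)=(0,\lambda',0)$, (16) shows that $e^{-\pi u/\kappa}/\lambda'\to0$ as $\lambda'\to0$. Fix a small $\lambda'$. By Propositions 1 and 2 and continuity of the roots, $|F|\le\theta N/2$ whp, provided that $|\Delta|+|\lambda|+\zeta$ is small and $M$ is large.

Since $\mathcal E_M\le0$, the number of ends of $F$ is at most $M^{-1}\sum_e|\omega_e|$, which is $O(N/M)$ whp. By (G1), $F$ contains $o(N)$ loops. Delete one edge from each loop and apply Lemma 3. This produces a loop configuration after $O(NM^{-1}\ln^2M)$ changes.

Changing $j$ edges changes the weight by at most $(j\sum_e\omega_e^2)^{1/2}$. Hence, whp,
$$\mathcal E_M\le\mathcal E\le\mathcal E_M+CNM^{-1/2}\ln M .$$
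Removing the noise changes $\mathcal E$ by at most $\zeta N$. For the weights $\omega_0-\lambda$, it follows that $\mathcal E/N\to-g(\Delta,\lambda)$ in probability, where
$$g(\Delta,\lambda)=\lim_{\zeta\to0}\ \lim_{M\to\infty}\ \tfrac12\big\langle(Y_1+Y_3)_++(Y_2+Y_3)_+\big\rangle. \tag{17}$$
The convergence also holds in mean, since $|\mathcal E|\le\sum_e|\omega_e|$. In the range of validity of (16), Proposition 2 gives
$$g(\Delta,\lambda)\asymp\exp\Big(-\frac{A}{\sqrt{\Delta+s\lambda/a}}\Big). \tag{18}$$
Setting $\lambda=0$ proves (2).

For $r=3$, formula (17) holds for every $\rho\in[0,1]$, because sparsity is not needed. By (G2), the closest two of $n$ ends are at distance $O(\ln(2N/n))$. Switching $F$ along a shortest path between them removes both ends. The interior sites of this path keep an even degree, which in a cubic graph is at most two. Repeating this removes all ends with $O(n\ln(2N/n))$ changes.

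### 4.3. Loop lengths

Let $\lambda>0$, and write $\mathcal E(\lambda)$ for the ground-state energy with weights $\omega_0-\lambda$. Use a ground state at $\lambda=0$, or the longest negative loop, as a trial configuration for the shifted weights. This gives
$$\frac{\mathcal E(-\lambda)-\mathcal E(0)}{\lambda}\le\ell,\qquad\max(\ell,\Lambda)\le\frac{-\mathcal E(\lambda)}{\lambda}. \tag{19}$$

Take $\lambda=(a/s)R\Delta^{3/2}$ with a constant $R$. Once $\Delta$ is small in terms of $R$, (18) gives
$$g(\Delta,\pm\lambda)\asymp e^{\pm AR/2}\,e^{-A/\sqrt\Delta},$$
with constants independent of $R$. Fix $R$ so large that $g(\Delta,-\lambda)\le g(\Delta,0)/2$. Then (19) yields both bounds on $\ell$ in (3), and the upper bound on $\Lambda$.

In particular, whp $\ell\le\theta N/2$ for small $\Delta$. By (G1), a ground state has $o(N)$ loops. Open each of them and apply Lemma 3. After $o(N)$ changes we obtain a single loop of length $\ell+o(N)$ and weight $\mathcal E+o(N)<0$. This proves (c) and the lower bound on $\Lambda$, which completes (b).

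Finally we prove (a). The energy is a concave, non-decreasing function of each weight. By Jensen's inequality, replacing a value $\omega_0=1$ by an independent variable of mean at most zero cannot raise its average. Hence $\langle\mathcal E(\lambda)\rangle$ is non-increasing in $\rho$.

For $\rho\le\rho_c$, (18) and (19) now give
$$\limsup_{N\to\infty}\frac{\langle\max(\ell,\Lambda)\rangle}{N}\le\frac{g(0,\lambda)}{\lambda}\le\frac{Ce^{-c/\sqrt\lambda}}{\lambda},$$
which tends to zero with $\lambda$. For $\rho>\rho_c$, monotonicity and (2) give $\liminf\langle-\mathcal E\rangle/N>0$. By the Cauchy–Schwarz inequality,
$$\langle\mathcal E\rangle^2\le\langle\ell\rangle\,\Big\langle\sum_e\omega_e^2\Big\rangle,$$
so $\liminf\langle\ell\rangle/N>0$. ∎

## 5. Conclusions

We have located the NWP transition on random regular graphs and determined its critical behaviour up to constant factors. The order parameter behaves as $\Delta^{-3/2}e^{-A/\sqrt\Delta}$. The powers $1/2$ and $3/2$ are the same for every degree and both types of disorder, while $\rho_c$ and $A$ are not. Conventional percolation on the same graphs has $\beta=1$. The separation of universality classes proposed in [2] is thus proved in the mean-field setting, and in a strong form: NWP has no finite exponent $\beta$ there. Only (G1)–(G3) were used, so the results hold for any sequence of regular graphs with these properties.

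Equation (17) shows that the replica-symmetric cavity method gives the exact ground-state energy, in agreement with the absence of a glass phase reported in [4]. The essential singularity also suggests why the threshold was overestimated there. For $r=3$ and $\rho=0.075$, the factor $e^{-A/\sqrt\Delta}$ is about $4\times10^{-6}$, whereas the largest graphs used to estimate $\beta$ had $16384$ sites.

Two questions remain open. First, we have shown that a ground state is within $o(N)$ edges of a single giant loop, but not that it contains a giant loop itself. For its largest loop, (3) is only an upper bound. Second, our results do not determine the exponents on finite-dimensional lattices. They do show that agreement with a mean-field value $\beta=2$ cannot serve as evidence for an upper critical dimension of six.
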